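\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\co}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\mathspan}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximal exponent of the positive semidefinite cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal exponent of every irreducible symmetric cone is proportional to its dimension, up to absolute constants. For the cone of $n\times n$ complex positive semidefinite matrices, it lies between $n^2-n+2$ and $10(n^2-n)$. For completely positive maps we find the exact value: in every dimension $n\geq 2$, the optimal exponent in the quantum Wielandt inequality is $n^2-n+1$.
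\end{abstract}

\maketitle

Let $\co$ be a closed convex cone with nonempty interior and containing no line. A linear map $\Psi$ with $\Psi(\co)\subset\co$ is called \emph{positive}. It is \emph{strictly positive} if it sends $\co\setminus\{0\}$ into the interior of $\co$, and \emph{primitive} if some power $\Psi^k$, $k \geq 1$, is strictly positive. The least such $k$ is the \emph{primitivity index} $\gamma(\Psi)$, and the supremum of these indices is the \emph{maximal exponent} $\gamma(\co)$.

Aubrun and Bai \cite{AB} proved that the Lorentz cone of dimension $n$ has maximal exponent $n$. The Lorentz cones are the irreducible symmetric cones of rank two, and this paper treats arbitrary rank. The essential case is the cone $\M_n^+$ of positive semidefinite elements of the algebra $\M_n$ of complex $n\times n$ matrices.

\begin{theorem}\label{theorem:main}
For every $n\geq 2$, we have
\[ n^2-n+2\leq\gamma(\M_n^+)\leq 10(n^2-n). \]
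\end{theorem}

It follows that $\gamma(\co)$ has the order of $\dim\co$ for all irreducible symmetric cones (Corollary~\ref{corollary:symmetric}). For the maps which occur in quantum information theory we obtain the optimal bound. It was known for $n=2$ \cite{AB}, and was asked for in \cite{SPWC} and \cite[Question 2]{CGP}.

\begin{theorem}\label{theorem:cp}
Let $n\geq 2$. If $\Phi:\M_n\to\M_n$ is completely positive and primitive, then $\gamma(\Phi)\leq n^2-n+1$. Equality holds for some quantum channel.
\end{theorem}

The same bound holds for $2$-positive maps and for Schwarz maps. For general positive maps we do not determine the exact value. We conjecture that the lower bound in Theorem \ref{theorem:main} is sharp, as it is for $n=2$ by \cite{AB}.

Section \ref{section:background} derives the statement about symmetric cones, translates the problem into one about subspaces, and reviews the literature. Section \ref{section:upperbound} proves the upper bound in Theorem~\ref{theorem:main}, and Section \ref{section:lowerbound} gives the examples for both theorems. The upper bound in Theorem \ref{theorem:cp} is proved in Section \ref{section:channels}, which does not depend on Section \ref{section:upperbound}.

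\section{Introduction}\label{section:background}

\subsection{Symmetric cones}

A cone is \emph{symmetric} if it is self-dual and its automorphisms act transitively on its interior. The irreducible ones are the half-line, the Lorentz cones of dimension at least $3$, the cones of positive semidefinite matrices over the reals, the complex numbers and the quaternions, and one exceptional cone of dimension $27$; see \cite[Chapter V]{FK}.

\begin{corollary}\label{corollary:symmetric}
There are absolute constants $c,C>0$ such that every irreducible symmetric cone $\co$ satisfies $c\dim\co\leq\gamma(\co)\leq C\dim\co$.
\end{corollary}

\begin{proof}
The half-line is trivial and the Lorentz cones are covered by \cite{AB}. Let $\co'$ be the section of a cone $\co$ by a subspace meeting its interior, and suppose that a linear projection $P$ onto this subspace maps $\co\setminus\{0\}$ into $\co'\setminus\{0\}$. If $\Psi$ is primitive on $\co'$, then $\Psi P$ is primitive on $\co$ with the same index. Hence $\gamma(\co')\leq\gamma(\co)$.

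The real and quaternionic cones of size $n$ are the fixed sets of involutive automorphisms of $\M_n^+$ and $\M_{2n}^+$ respectively. Averaging gives a projection $P$ as above, so Theorem \ref{theorem:main} bounds their exponents by $40n^2$. Projecting onto the diagonal shows that each matrix cone of size $n$ has exponent at least $\gamma(\R_+^n)$, which equals $(n-1)^2+1$ by Wielandt's theorem \cite{Wie}.

It remains to see that the exceptional cone has finite exponent. Its determinant is a cubic form which is positive in the interior and zero on the boundary. A primitive map $\Psi$ preserves the interior, and the sequence $(\det\Psi^kx)_{k \geq 0}$ satisfies a linear recurrence of order $D=\binom{29}{3}$, the dimension of the space of cubic forms. If $x\in\co$ and $\Psi^{D-1}x$ is on the boundary, then the first $D$ terms vanish, hence all terms vanish, and $x=0$. Thus $\gamma(\Psi)\leq D$.
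\end{proof}

\subsection{The support map}

From now on $n\geq2$ and $H=\C^n$. Let $\Psi$ be positive on $\M_n^+$. Given a subspace $V\subset H$, choose $R\geq0$ with range $V$ and let $TV$ be the range of $\Psi(R)$. Any two choices of $R$ are dominated by multiples of each other, so $TV$ is well defined. We call $T$ the \emph{support map} of $\Psi$. It satisfies
\[ T(V+W)=TV+TW,\qquad T(V\cap W)\subset TV\cap TW, \]
and $\Psi^k$ is strictly positive if and only if $T^kV=H$ for all $V\neq0$. If $\Psi$ is primitive, then $TH=H$, $TV\neq0$ for $V\neq0$, and the only subspaces with $TV\subset V$ are $0$ and $H$. We write $Tx$ for $T(\C x)$.

For a completely positive map $\Phi(R)=\sum_i A_iRA_i^*$, we have $TV=SV$, where $S=\mathspan\{A_i\}$ is the \emph{Kraus space}. Here and below, a product of subspaces is the span of the products of their elements, and $S^0$ is the space of scalar matrices. If $\Phi$ is primitive, the Perron--Frobenius theorem gives $\tau>0$ and $\lambda>0$ with $\Phi^*(\tau)=\lambda\tau$. The map
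\[ R\mapsto\lambda^{-1}\tau^{1/2}\Phi(\tau^{-1/2}R\tau^{-1/2})\tau^{1/2} \]
is then a quantum channel (that is, it also preserves the trace) with the same index and a conjugate Kraus space. Trace preservation therefore plays no role in Theorem \ref{theorem:cp}.

\subsection{Related works}

The quantum Wielandt inequality is due to Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{SPWC}. They bounded the index of a channel by the least $k$ such that $S^k=\M_n$. They showed that this $k$ is $O(n^4)$, that it is at most $n^2-1$ when $S$ contains an invertible matrix, and that it can equal $n^2-n$. The general bound on $k$ was lowered to $O(n^2\log n)$ by Micha{\l}ek and Shitov \cite{MS}, and to $n^2+2n-4$ in a preprint of Shitov \cite{Shitov}. Proposition \ref{prop:generic} below gives $n^2-1$. It adapts the dimension counts of \cite[Appendix A]{PVWC} and \cite[Lemma 2]{SPWC}.

Rahaman \cite{Rahaman} obtained $\gamma(\Phi)\leq2(n-1)^2$ for trace-preserving Schwarz maps, by using multiplicative domains to show that the rank increases every $O(n)$ steps. The same bound is stated in \cite{Ekblad} for all unital Schwarz maps and all $2$-positive maps. For $n=2$ that statement conflicts with the qubit channel of index $3$ in \cite{AB}, and for $n\geq3$ our bound is smaller. We know of no earlier polynomial bound for arbitrary positive maps.

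Section \ref{section:upperbound} follows Rahaman's general plan, with the rank replaced by minimal cuts of subspaces. These cuts are modelled on the disjoint walks studied by Poljak \cite{Poljak} and on the rank-decreasing maps of Gurvits \cite{Gurvits}. Taking sums and intersections of translates of an extremal object is the idea behind Hamidoune's isoperimetric method \cite{Hamidoune}.

\section{Upper bound on the maximal exponent}\label{section:upperbound}

In this section $\Psi$ is primitive on $\M_n^+$ and $T$ is its support map. We would like to show that $\dim T^tx$ cannot remain constant for long. Since $T$ may decrease dimensions, we first construct monotone substitutes for the dimension.

\subsection{Weights}

For subspaces $U,V$, set $\delta(U,V)=\dim(U+V)-\dim V$. This quantity increases with $U$, decreases with $V$, and satisfies $\delta(U,W)\leq\delta(U,V)+\delta(V,W)$. Since $(U\cap U')+(V\cap V')\subset(U+V)\cap(U'+V')$, we also have
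\begin{equation}\label{eq:delta}
\delta(U+U',V+V')+\delta(U\cap U',V\cap V')\leq\delta(U,V)+\delta(U',V').
\end{equation}
For $m\geq0$, let $\rho_m(V,W)$ be the minimum of the \emph{cost}
\[ \delta(V,Y_0)+\sum_{t=1}^m\delta(TY_{t-1},Y_t) \]
over all sequences of subspaces $(Y_0,\dots,Y_m)$ with $Y_m=W$. It increases with $V$, decreases with $W$, and vanishes exactly when $T^mV\subset W$. By \eqref{eq:delta}, the cost is submodular: the costs of the termwise sum and the termwise intersection of two sequences add up to at most the sum of the two costs. This gives the first inequality below, and concatenating sequences gives the second:
\begin{gather}
\rho_m(V+V',W+W')+\rho_m(V\cap V',W\cap W')\leq\rho_m(V,W)+\rho_m(V',W'),\label{eq:submodular}\\
\rho_{m+l}(V,W)\leq\rho_m(V,U)+\rho_l(U,W).\label{eq:triangle}
\end{gather}
As $\rho_1(V,TV)=0$, it follows that
\begin{equation}\label{eq:step}
\rho_{m+1}(V,W)\leq\rho_m(TV,W),\qquad\rho_{m+1}(V,TW)\leq\rho_m(V,W).
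\end{equation}
In particular, $\rho_m(V,0)$ and $\rho_m(H,W)$ are nonincreasing in $m$.

The positive integers $r_m=\rho_m(H,0)$ form a convex sequence. Indeed, take an optimal sequence for $r_{m+1}$, and an optimal sequence for $r_{m-1}$ with $H$ added in front and $0$ added at the end, which does not change its cost. Their sum begins with $H$ and their intersection ends with two zeros, so each costs at least $r_m$. Thus $2r_m\leq r_{m-1}+r_{m+1}$. Consequently there are integers $r\geq1$ and $0\leq\ell\leq n-r$ such that
\begin{equation}\label{eq:ell}
n=r_0>r_1>\dots>r_\ell=r_{\ell+1}=\dots=r.
\end{equation}
We define the \emph{upper} and \emph{lower weights} of a subspace by
\[ w^+(V)=\lim_{m\to\infty}\rho_m(V,0),\qquad w^-(V)=r-\lim_{m\to\infty}\rho_m(H,V). \]

\begin{lemma}\label{lemma:weights}
The weights take values in $\{0,\dots,r\}$ and have the following properties.
\begin{enumerate}
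\item[(a)] They are nondecreasing for inclusion, and $w^\pm(V)\leq w^\pm(TV)$.
\item[(b)] $w^+(V+W)+w^+(V\cap W)\leq w^+(V)+w^+(W)$, and $w^-$ satisfies the reverse inequality.
\item[(c)] $w^-(V)\leq w^+(V)\leq w^-(T^\ell V)$.
\item[(d)] $w^+(V)=0$ if and only if $V=0$, and $w^-(V)=r$ if and only if $V=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The range of values and (a) follow from the monotonicity of $\rho_m$ and \eqref{eq:step}, and (b) follows from \eqref{eq:submodular}. By \eqref{eq:triangle} we have $r\leq\rho_m(H,V)+\rho_m(V,0)$, which gives the first half of (c). Applying \eqref{eq:submodular} to the pairs $(H,0)$ and $(V,T^\ell V)$ yields $\rho_\ell(H,T^\ell V)+\rho_\ell(V,0)\leq r$, which gives the second half. Finally, (d) holds because $\rho_m(V,0)=0$ only if $V=0$, and $\rho_m(H,V)=0$ only if $V=H$.
\end{proof}

\subsection{Tight chains}

A \emph{chain of length} $m$ is a sequence of subspaces $X=(X_0,\dots,X_m)$ with $TX_t\subset X_{t+1}$ for $t<m$. It is \emph{tight of weight} $w$ if $w^-(X_t)=w^+(X_t)=w$ for all $t$. We freely restrict chains to subintervals and shift their indices.

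Termwise sums and intersections of chains are chains. If $X$ and $X'$ are tight of weights $w$ and $w'$, then $X+X'$ and $X\cap X'$ are tight, and their weights add up to $w+w'$. To see this, note that (b) and (c) force $w^-=w^+$ on both chains at each time, with total $w+w'$. Both weights are nondecreasing in $t$ by (a), hence constant. By (d), a tight chain of weight $0$ is identically $0$, and one of weight $r$ is identically $H$.

\begin{proposition}\label{prop:tight}
A tight chain of weight $w$, with $0<w<r$, has length less than $6n+4r$.
\end{proposition}

This implies the upper bound in Theorem \ref{theorem:main}. Let $x\neq0$ and $V_t=T^tx$. The sequence $w^+(V_t)$ is positive and nondecreasing. If it equals $w<r$ for $s\leq t\leq s'$, and $s'\geq s+\ell$, then $(V_{s+\ell},\dots,V_{s'})$ is tight by (c). Each value $w<r$ is thus taken at most $6n+4r+\ell\leq10n$ times. Hence $w^+(V_t)=r$ for $t=10n(r-1)$, and $V_{t+\ell}=H$ by (c) and (d). We conclude that
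\[ \gamma(\Psi)\leq10n(r-1)+n-r\leq10n(n-1). \]

We prove Proposition \ref{prop:tight} by repeatedly halving the weight. Call a tight chain $X$ of length $m$ and weight $w$ \emph{free} if $q=r/w$ is an integer and
\[ H=X_t\oplus X_{t+1}\oplus\dots\oplus X_{t+q-1}\qquad\text{for }0\leq t\leq m-q+1. \]

\begin{lemma}\label{lemma:halving}
Let $X$ be a tight chain of length $m>2n$ and weight $w$, with $0<w<r$. Then there is a tight chain of weight $w'$, with $1\leq w'\leq w/2$, whose length is at least
\begin{enumerate}
\item[(i)] $m-2r/w'$ if $X$ is not free,
\item[(ii)] $m-2r/w-4nw/r$ if $X$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Apply Lemma \ref{lemma:halving} as long as the length exceeds $2n$. The process stops, because the weight remains a positive integer and is at least halved at each step. The terms $2r/w'$ and $2r/w\leq 2r/w'$ contribute less than $4r$ to the total loss of length. A free chain of weight less than $r$ has weight at most $r/2$, so the terms $4nw/r$ contribute less than $4n$. The initial length was therefore less than $2n+4r+4n$.
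\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:halving}(i)]
If $Y$ is a chain of length at least $n-1$ whose terms differ from $0$ and $H$, then
\begin{equation}\label{eq:span}
Y_0+\dots+Y_{n-1}=H,\qquad Y_0\cap\dots\cap Y_{n-1}=0.
\end{equation}
Indeed, $T$ maps each of the increasing subspaces $Y_0+\dots+Y_j$ into the next one, and the same holds for the increasing subspaces $Y_j\cap\dots\cap Y_{n-1}$. Two consecutive terms of either sequence can only coincide when they are $0$ or $H$, and \eqref{eq:span} follows by counting dimensions.

Let $s_j$ be the weight of the tight chain $\Sigma^j_t=X_t+\dots+X_{t+j-1}$, with $s_0=0$. We have $\Sigma^j_t+\Sigma^j_{t+1}=\Sigma^{j+1}_t$ and $\Sigma^j_t\cap\Sigma^j_{t+1}\supset\Sigma^{j-1}_{t+1}$, so the sequence $(s_j)$ is concave. Let $q$ be the least index with $s_q=r$; by \eqref{eq:span}, $2\leq q\leq n$. The last increment $\varepsilon=s_q-s_{q-1}$ satisfies $1\leq\varepsilon\leq w$ and $q\varepsilon\leq r$. If $\varepsilon=w$, then for $j<q$ the chain $\Sigma^j_t\cap X_{t+j}$ has weight $0$, so $X$ is free. Hence $\varepsilon<w$.

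If $\varepsilon\geq w/2$, take the chain $\Sigma^{q-1}_t\cap X_{t+q-1}$. Its weight is $w'=w-\varepsilon\leq\varepsilon$, and its length is $m-q+1\geq m-r/w'$.

If $\varepsilon<w/2$, put $Y=\Sigma^{q-1}$, and let $i_j$ be the weight of the chain $Y_t\cap\dots\cap Y_{t+j-1}$, with $i_0=r$. By the same reasoning, $(i_j)$ is convex, with $i_1=r-\varepsilon$ and $i_n=0$. Let $p$ be the least index with $i_p=0$, and set $w'=i_{p-1}$. Convexity gives $w'\leq\varepsilon$ and $pw'\leq r$. The corresponding chain has length $m-(q-2)-(p-2)\geq m-2r/w'$.
\end{proof}

\subsection{Symmetries}

So far we have only used the lattice of subspaces. The free case needs more from positivity. For $Z\in\M_n$, let $L_Z$ act on Hermitian matrices by $L_Z(R)=ZR+RZ^*$. We say that $Z'$ is a \emph{successor} of $Z$ if $\Psi L_Z=L_{Z'}\Psi$. Let $\g_k$ be the set of sequences $(Z_0,\dots,Z_k)$ in which each term after the first is a successor of the previous one. Since $[L_Z,L_{Z'}]=L_{[Z,Z']}$, it is a real Lie algebra under termwise operations. Exponentiating shows that, for $Z\in\g_k$ and every subspace $V$,
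\begin{equation}\label{eq:equivariance}
T(e^{Z_t}V)=e^{Z_{t+1}}TV.
\end{equation}

\begin{lemma}\label{lemma:projection}
Let $H=V\oplus V'=W\oplus W'$, with $TV\subset W$ and $TV'\subset W'$. Let $p$ be the projection onto $V$ along $V'$, and $p'$ the projection onto $W$ along $W'$. Then $p'$ is a successor of $p$.
\end{lemma}

\begin{proof}
The Hermitian matrices are spanned by $vv^*$, $v'v'^*$ and $vv'^*+v'v^*$, with $v\in V$ and $v'\in V'$. These are eigenvectors of $L_p$ for the eigenvalues $2$, $0$ and $1$. By hypothesis, $L_{p'}$ multiplies $\Psi(vv^*)$ by $2$ and kills $\Psi(v'v'^*)$. Let $C=\Psi(vv'^*+v'v^*)$. For every real $s$, we have
\[ \Psi(vv^*)+sC+s^2\Psi(v'v'^*)\geq0. \]
Hence $\langle y,Cy\rangle=0$ whenever $y\perp W$ or $y\perp W'$. This means that $(1-p')C(1-p')^*=0$ and $p'Cp'^*=0$, and therefore $L_{p'}(C)=C$.
\end{proof}

\begin{lemma}\label{lemma:finite}
A projection $p\neq0,1$ does not belong to any set of matrices in which every element has a successor.
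\end{lemma}

\begin{proof}
Otherwise $\Psi^kL_p=L_Z\Psi^k$ for some $Z$ and some $k$ such that $\Psi^k$ is strictly positive. Choose nonzero vectors $v$ in the range of $p$ and $v'$ in its kernel. The matrices $R=\Psi^k(vv^*)$ and $R'=\Psi^k(v'v'^*)$ are invertible, with $L_Z(R)=2R$ and $L_Z(R')=0$. Multiplying by their inverses and taking traces gives both $\operatorname{Re}\tr Z=n$ and $\operatorname{Re}\tr Z=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:halving}(ii)]
Set $q=r/w\geq2$ and $e=n/q$. We argue by contradiction and assume that
\begin{equation}\label{eq:assumption}
\text{no tight chain of length at least $m-2q-4e$ has weight in $[1,w/2]$.}
\end{equation}
For $a\in\{0,\dots,q-1\}$, which we identify with $\Z/q\Z$, write $X^a_t=X_{t+a}$. Let $p^a_t$ be the projections of the decomposition $H=\bigoplus_aX^a_t$. By Lemma \ref{lemma:projection}, $p^a\in\g_k$ for $k\leq m-q+1$. For such $k$ and for $a\neq b$, let
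\[ \g_k^{ab}=\{Z\in\g_k\ :\ Z_t=p^a_tZ_tp^b_t\text{ for all }t\}. \]
If $Z\in\g_k$, then its block $Z^{ab}=(p^a_tZ_tp^b_t)_t$ belongs to $\g_k^{ab}$. Indeed, it is the component of $Z$ in a joint eigenspace of the commuting diagonalizable operators $\operatorname{ad}p^c$, which preserve $\g_k$. We call $Z\in\g_k^{ab}$ \emph{invertible} if every $Z_t$ maps $X^b_t$ bijectively onto $X^a_t$.

\smallskip
\emph{Step 1: graphs.} Let $Z\in\g_k^{ab}$. By \eqref{eq:equivariance}, the graphs $Y_t=(1+Z_t)X^b_t$ form a chain, which is complementary to $\sum_{c\neq b}X^c$. The kernels and images of the maps $Z_t:X^b_t\to X^a_t$ form the chains
\[ K=Y\cap X^b,\qquad M=(Y+X^b)\cap X^a. \]
Suppose that $Y$ is tight on an interval of length at least $m-2q-4e$. Its weight is then $w$. The chains $K$ and $M$ are tight there, and their weights add up to $w$ because $Y+X^b=M\oplus X^b$. By \eqref{eq:assumption}, one of these weights is $0$. If $M$ has weight $w$, then $M+\sum_{c\neq a}X^c$ has weight $r$, so $M=X^a$. Thus, on this interval, the maps $Z_t:X^b_t\to X^a_t$ are either all zero or all bijective.

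If $Z$ is invertible, then $Y$ is also complementary to $\sum_{c\neq a}X^c$. The associated projections are $p^a+Z'$, where $Z'_t$ is the inverse of $Z_t$ from $X^a_t$ to $X^b_t$, extended by zero on the other summands. By Lemma \ref{lemma:projection}, $Z'\in\g_k^{ba}$.

\smallskip
\emph{Step 2: for $k_0=m-2q+1$, each $\g_{k_0}^{ab}$ contains an invertible element $J^{ab}$.} Define $E\in\g_{m-q}$ by $E_t=p^{q-1}_{t+1}-p^0_t$. These two projections have the same kernel. Hence $E=\sum_{a\neq0}E^{a0}$ and $E_t^2=0$, and the matrix $u_t=e^{E_t}=1+E_t$ maps $X_t$ onto $X_{t+q}$ and fixes $X_{t+1},\dots,X_{t+q-1}$. In particular
\begin{equation}\label{eq:rotation}
p^a_{t+1}=u_t\,p^{a+1}_t\,u_t^{-1}.
\end{equation}
The graph of $E^{a0}$ is the chain
\[ \Bigl(X_{t+q}+\sum_{c\neq0,a}X^c_t\Bigr)\cap(X^0_t+X^a_t), \]
which is tight. By Step 1, each $E^{a0}$ is zero or invertible. Let $I$ be the set of those $a$ for which it is invertible.

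The set $I$ generates $\Z/q\Z$. Otherwise some divisor $d\geq2$ of $q$ divides all elements of $I$. The subspaces $H_c=\sum_{a\equiv c\ (\mathrm{mod}\ d)}X^a_0$, for $c\in\Z/d\Z$, are then proper and nonzero, and $X_q\subset H_0$. So $TH_c\subset H_{c+1}$ for all $c$, which contradicts primitivity.

For $k\leq m-q$, the algebra $\g_k$ is stable under $e^{-\operatorname{ad}E}$. By \eqref{eq:rotation}, the formula
\[ \sigma(Z)_t=u_t^{-1}Z_{t+1}u_t \]
therefore defines a map $\sigma:\g_{k+1}^{ab}\to\g_k^{a+1,b+1}$, and this map preserves invertibility. Applying it up to $q-1$ times to $E^{a0}$ and to its inverse, we find invertible elements of $\g_{k_0}^{j+a,j}$ and $\g_{k_0}^{j,j+a}$ for all $j$ and all $a\in I$. If $a,b,c$ are distinct, then the bracket of $Z\in\g_k^{ab}$ and $Z'\in\g_k^{bc}$ is their product $ZZ'\in\g_k^{ac}$. Multiplying along simple paths in the Cayley graph of $I$ produces all the $J^{ab}$. In particular, $e$ is an integer and $\dim X^a_t=e$ for $t\leq k_0$.

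\smallskip
\emph{Step 3: we have $\ell<e$.} Let $j\leq\ell$, and note that $\ell\leq n-r\leq k_0$ because $q\leq r$. By submodularity, the optimal sequences for $r_j=\rho_j(H,0)$ are closed under sums, so there is a largest one, $(Y_t)$. For $Z\in\g_{k_0}$ and $s\in\R$, the sequence $(e^{sZ_t}Y_t)$ has the same cost, by \eqref{eq:equivariance}. Hence $Y_t$ is invariant under $e^{sZ_t}$, and so is $TY_{t-1}$. A subspace invariant under all $p^a_t$ and $J^{ab}_t$ is a direct sum of $q$ subspaces of equal dimension. Every term of the cost is thus divisible by $q$. So $q$ divides $r_0,\dots,r_\ell$, and \eqref{eq:ell} gives $\ell<n/q$.

\smallskip
\emph{Step 4: a dimension count.} For $k\leq k_0$, consider the real vector spaces
\[ F_k^{ab}=\{Z_0\ :\ Z\in\g_k^{ab}\}, \]
which decrease as $k$ increases. Their dimension $\nu_k\geq1$ does not depend on $(a,b)$. Indeed, for distinct $a,b,c$, brackets with $J^{ca}$ and $J^{bc}$ inject $F_k^{ab}$ into $F_k^{cb}$ and $F_k^{ac}$, and the map $Z\mapsto[J^{ba},[J^{ba},Z]]=-2J^{ba}ZJ^{ba}$ injects it into $F_k^{ba}$.

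We claim that $\nu_k>\nu_{k+1}$ for $k<k_0$. If not, then $F_k^{ab}=F_{k+1}^{ab}$ for all $a\neq b$. Let $\mathfrak{l}$ be the real Lie algebra generated by these spaces and by the projections $p^a_0$. It contains $E_0$, so it is stable under conjugation by $u_0$. The projection $p^a_0$ has the successor $p^a_1$, which lies in $\mathfrak{l}$ by \eqref{eq:rotation}. For $Z\in\g_{k+1}^{ab}$, the matrix $Z_0$ has the successor $Z_1=u_0\sigma(Z)_0u_0^{-1}$, which lies in $\mathfrak{l}$ because $\sigma(Z)_0\in F_k^{a+1,b+1}$. The elements of $\mathfrak{l}$ having a successor in $\mathfrak{l}$ form a Lie subalgebra, and we have shown that it contains the generators. This contradicts Lemma \ref{lemma:finite} and proves the claim.

\smallskip
\emph{Step 5: conclusion.} Set $k=k_0-2e$. Since $2\leq q\leq n$, we have $2q+4e\leq2n+4$, and Step 3 gives
\[ k-2\ell\geq m-2q-4e+3\geq0. \]
By Step 4, $\nu_k>2e$. Fix $a\neq b$ and a nonzero $x\in X^b_0$. As $X^a_0$ has real dimension $2e$, there is $Z\in\g_k^{ab}$ with $Z_0\neq0$ and $Z_0x=0$. In the notation of Step 1, $K_0$ and $M_0$ are nonzero, and hence $K_t$ and $M_t$ are nonzero for all $t$.

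The graph $Y$ is complementary to a tight chain of weight $r-w$. By Lemma \ref{lemma:weights}(b), we have $w^-(Y_t)\leq w\leq w^+(Y_t)$ for all $t$. For $\ell\leq t\leq k-\ell$, Lemma \ref{lemma:weights}(c) then gives
\[ w\leq w^+(Y_{t-\ell})\leq w^-(Y_t)\leq w^+(Y_t)\leq w^-(Y_{t+\ell})\leq w. \]
So $Y$ is tight on an interval of length $k-2\ell$, on which $Z_t$ is neither zero nor bijective. This contradicts Step 1.
\end{proof}

\section{Maps with large exponent}\label{section:lowerbound}

We start from Wielandt's extremal digraph \cite{Wie} and delay the dynamics by means of a cancellation. Let $(e_1,\dots,e_n)$ be the standard basis of $H$. Define real matrices $N$ and $B$ by
\[ Ne_i=e_{i+1}\quad(i<n),\qquad Ne_n=0,\qquad Bx=(x_{n-1}+x_n)e_1. \]
Let $S=\mathspan\{N,B\}$, and consider the maps
\[ \Phi(R)=NRN^*+BRB^*,\qquad\Psi(R)=(N+\mathrm{i}B)(R+R^{\mathsf T})(N+\mathrm{i}B)^*. \]
The first is completely positive and the second is positive.

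\begin{proposition}\label{prop:examples}
Both maps are primitive, with $\gamma(\Phi)\geq n^2-n+1$ and $\gamma(\Psi)\geq n^2-n+2$.
\end{proposition}

\begin{proof}
Consider the digraph with arcs $1\to2\to\dots\to n\to1$ and $n-1\to1$. The space $S^ke_i$ is spanned by the vectors $e_j$ such that there is a walk of length $k$ from $i$ to $j$. The digraph is strongly connected and its cycles have the coprime lengths $n-1$ and $n$, so $S^ke_n=H$ for large $k$. If $z\neq0$ has its first nonzero coordinate in position $i$, then $N^{n-i}z=z_ie_n$. Hence $\Phi$ is primitive.

A nontrivial closed walk at the vertex $n$ has length $a(n-1)+bn$ with $a\geq0$ and $b\geq1$. This cannot equal $(n-1)^2$, since $b$ would be a multiple of $n-1$. So $S^{(n-1)^2}e_n\neq H$. Now take $x=\sum_i(-1)^ie_i$. For $j\leq n-2$, the last two coordinates of $N^jx$ are opposite, so that $BN^jx=0$. It follows that $S^{n-1}x=\C N^{n-1}x=\C e_n$, and therefore
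\begin{equation}\label{eq:example}
S^{n^2-n}x=S^{(n-1)^2}e_n\neq H.
\end{equation}
This proves the bound for $\Phi$.

The matrix $g=N+\mathrm{i}B$ is invertible, and the support map of $\Psi$ is $TV=g(V+\overline V)$. If $W=\overline W$, then $gW+\overline{gW}=SW$, as one sees on a real basis of $W$. By induction,
\[ T^{k+1}V=g\,S^k(V+\overline V)\qquad(k\geq0). \]
Thus $\Psi$ is primitive. Since $x$ is real, \eqref{eq:example} shows that $T^{n^2-n+1}x\neq H$.
\end{proof}

This completes the proof of Theorem \ref{theorem:main}.

\section{Maximal exponents for quantum channels}\label{section:channels}

Let $\Phi$ be completely positive and primitive, with Kraus space $S$. Then $\gamma(\Phi)$ is the least $k$ such that $S^kx=H$ for all $x\neq0$. We use the fact that $S^k=\M_n$ for all large $k$ \cite[Proposition~3]{SPWC}. The word \emph{generic} refers to the Zariski topology.

We first dispose of the case where all elements of $S$ are singular.

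\begin{proposition}\label{prop:generic}
We have $S^{n^2-1}=\M_n$. If $S$ contains no invertible matrix, then $S^{n^2-n}=\M_n$.
\end{proposition}

\begin{proof}
Let $\kappa_m\geq1$ be the rank of a product of $m$ generic elements of $S$, with $\kappa_0=n$. This sequence is nonincreasing, and it is convex by Frobenius' inequality $\rk PQ+\rk QR\leq\rk Q+\rk PQR$. If $\kappa$ is its limit and $m=n-\kappa$, we thus have $\kappa_m=\kappa_{m+1}=\kappa$.

Choose a generic tuple $(A_0,\dots,A_m)$ of elements of $S$, and let $\Pi=A_m\cdots A_1$. Since only finitely many of the spaces $S^k$ are distinct, we may assume that, for all $k$, the dimension of $\Pi S^k$ takes its generic value $f(k)$. The matrices $\Pi A_0$ and $A_{m-1}\cdots A_0$ have the same rank, hence the same kernel. The latter is also a generic product of length $m$, so $\dim\Pi A_0S^k=f(k)$.

Now $\Pi A_0S^k\subset\Pi S^{k+1}$. If equality holds for some $k$, it holds for all larger $k$, by multiplying on the right by $S$. Hence $f$ increases strictly from $f(0)=1$ until it reaches its final value $\dim\Pi\M_n=\kappa n$. This shows that $\Pi S^{\kappa n-1}=\Pi\M_n$. The generic products $\Pi$ span $S^m$, and $S^m\M_n=\M_n$, so that $S^{m+\kappa n-1}=\M_n$. Finally, $m+\kappa n-1=(n-1)(\kappa+1)$, where $\kappa\leq n$ in general and $\kappa\leq n-1$ if $S$ contains no invertible matrix.
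\end{proof}

Assume from now on that the set $S^\times$ of invertible elements of $S$ is nonempty. It is then an irreducible variety, dense in $S$. We say that $S^k$ is \emph{normal} if $AS^kA^{-1}=S^k$ for every $A\in S^\times$. To improve on $n^2-1$, we count dimensions modulo a centralizer.

\begin{lemma}\label{lemma:normal-exists}
The space $S^k$ is normal for some $k$ with $1\leq k\leq n^2-n+1$.
\end{lemma}

\begin{proof}
Fix $A\in S^\times$ and consider the spaces $D_j=\{AX-XA\ :\ X\in S^j\}$. We have $D_0=0$, $D_j\subset S^{j+1}$ and $AD_j\subset D_{j+1}$. The centralizer of any $n\times n$ matrix has dimension at least $n$, so $\dim D_j\leq n^2-n$. Hence $D_{j+1}=AD_j$ for some $j\leq n^2-n$. For every $X\in S^{j+1}$, we then have $AX-XA\in AS^{j+1}$, and so $XA\in AS^{j+1}$. Therefore $A$ normalizes $S^{j+1}$.

The irreducible variety $S^\times$ is thus covered by the finitely many closed sets $\{A:AS^k=S^kA\}$, for $1\leq k\leq n^2-n+1$. It must be equal to one of them.
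\end{proof}

\begin{lemma}\label{lemma:normal-positive}
If $S^k$ is normal and $k\geq n-1$, then $\Phi^k$ is strictly positive.
\end{lemma}

\begin{proof}
Let $G\subset GL_n(\C)$ be the Zariski closure of the group generated by $S^\times$, and let $G^\circ$ be its identity component. The set $S^\times$ is connected, so the products of $j$ of its elements lie in a single coset of $G^\circ$. These products span $\M_n$ for large $j$. Hence $G^\circ$ acts irreducibly on $H$.

A connected algebraic group acting irreducibly on $H$ has exactly one closed orbit $\mathcal{O}$ in the projective space of $H$. Indeed, the group is reductive, every closed orbit contains a line fixed by a given Borel subgroup, and the highest weight line is the only such line \cite[\S21.2 and \S31.3]{Humphreys}. The variety $\mathcal{O}$ is irreducible, and by uniqueness it is stable under $G$.

Let $d(t)$ be the dimension of $S^tx$ for generic $x\in\mathcal{O}$, and fix $A\in S^\times$. Since $A$ is an automorphism of $\mathcal{O}$ and $S^tAx\subset S^{t+1}x$, we have $d(t)\leq d(t+1)$. If equality holds, then $S^tAx=S^{t+1}x$ for generic $x\in\mathcal{O}$. Multiplying on the left by $S^j$ gives $d(t+j)=d(t+j+1)$ for all $j$, and so $d(t)=n$ by primitivity. As $d(0)=1$, we obtain $d(k)=n$.

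The normalizer of $S^k$ is closed, so it contains $G$. The set of lines $\C x$ with $S^kx\neq H$ is therefore closed and $G$-invariant. If it were nonempty, it would contain $\mathcal{O}$, in contradiction with $d(k)=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cp}]
If $S$ contains no invertible matrix, then $\gamma(\Phi)\leq n^2-n$ by Proposition~\ref{prop:generic}. Otherwise, take $k$ as in Lemma \ref{lemma:normal-exists}, and let $k'$ be the least multiple of $k$ with $k'\geq n-1$. Then $S^{k'}$ is normal as well, so Lemma \ref{lemma:normal-positive} gives
\[ \gamma(\Phi)\leq k'\leq\max(k,2n-4)\leq n^2-n+1. \]
The bound is attained by the map $\Phi$ of Proposition \ref{prop:examples}, normalized to be a channel as explained in Section \ref{section:background}.
\end{proof}

Finally, we weaken the hypothesis of complete positivity. Recall that $\Phi$ is a \emph{Schwarz map} if $\Phi(X^*X)\geq\Phi(X)^*\Phi(X)$ for all $X \in \M_n$.

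\begin{corollary}
If a primitive map $\Phi:\M_n\to\M_n$ is $2$-positive or is a Schwarz map, then $\gamma(\Phi)\leq n^2-n+1$.
\end{corollary}

\begin{proof}
We claim that $\langle y,\Phi(xx^*)y\rangle=0$ if and only if $\Phi(ux^*)y=0$ for all $u\in H$. The second condition implies the first by taking $u=x$. For the converse, apply the Schwarz inequality to $X=ux^*$, or, if $\Phi$ is $2$-positive, observe that $(0,y)$ lies in the kernel of the positive semidefinite matrix
\[ \begin{pmatrix}\Phi(uu^*)&\Phi(ux^*)\\ \Phi(xu^*)&\Phi(xx^*)\end{pmatrix}. \]
By the claim, the support map of $\Phi$ satisfies $Tx=Sx$, where $S$ is the span of the linear maps $x\mapsto\Phi(xu^*)v$ for $u,v\in H$. So $\Phi$ has the same support map, and hence the same index, as a completely positive map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Aubrun and J.~Bai, \emph{Maximal exponent of the Lorentz cones}, arXiv:2311.18634.

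\bibitem{CGP} J.~I.~Cirac, J.~Garre-Rubio and D.~P\'erez-Garc\'ia, \emph{Mathematical open problems in Projected Entangled Pair States}, arXiv:1903.09439.

\bibitem{Ekblad} O.~Ekblad, \emph{A note on the quantum Wielandt inequality}, arXiv:2504.21638.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{Gurvits} L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. 69 (2004), 448--484.

\bibitem{Hamidoune} Y.~O.~Hamidoune, \emph{An isoperimetric method in additive theory}, J. Algebra 179 (1996), 622--630.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{MS} M.~Micha{\l}ek and Y.~Shitov, \emph{Quantum version of Wielandt's inequality revisited}, IEEE Trans. Inform. Theory 65 (2019), 5239--5242.

\bibitem{PVWC} D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf and J.~I.~Cirac, \emph{Matrix product state representations}, Quantum Inf. Comput. 7 (2007), 401--430.

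\bibitem{Poljak} S.~Poljak, \emph{Maximum rank of powers of a matrix of a given pattern}, Proc. Amer. Math. Soc. 106 (1989), 1137--1144.

\bibitem{Rahaman} M.~Rahaman, \emph{A new bound on quantum Wielandt inequality}, IEEE Trans. Inform. Theory 66 (2020), 147--154.

\bibitem{SPWC} M.~Sanz, D.~P\'erez-Garc\'ia, M.~M.~Wolf and J.~I.~Cirac, \emph{A quantum version of Wielandt's inequality}, IEEE Trans. Inform. Theory 56 (2010), 4668--4673.

\bibitem{Shitov} Y.~Shitov, \emph{Growth in matrix algebras and a conjecture of P\'erez-Garc\'ia, Verstraete, Wolf and Cirac}, preprint, 2023.

\bibitem{Wie} H.~Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. 52 (1950), 642--648.

\end{thebibliography}

\end{document}
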